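\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\br}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\bG}{\mathbf G}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem*{MainTheorem}{The Saturation Theorem}
\newtheorem{Claim}{Claim}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Saturated periodic groups in characteristic two]{Periodic groups saturated with simple groups of Lie type in characteristic two}
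\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Problem 14.101 of the Kourovka Notebook, due to Shlepkin, asks whether a
    periodic group is of Lie type when each of its finite subgroups lies in a
    finite simple subgroup of Lie type of bounded rank.
    We prove that the answer is affirmative in characteristic $2$,
    for every bound on the rank and any mixture of types.
    The proof shares its use of coprime operators with Flavell's proof of the
    Nonsolvable Signalizer Functor Theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A theorem of Belyaev, Borovik, Hartley--Shute and Thomas \cite{Bel,Bor,HS,Th}
implies that a directed union of finite simple groups of Lie type of bounded rank
is again of Lie type.
A.~K.~Shlepkin asked whether the same conclusion holds for a periodic group
that is only saturated with such groups \cite[Problem~14.101]{Kou}.
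The whole difficulty is to prove that the group is locally finite.
There is no formal reason why it should be:
free Burnside groups of large odd exponent are saturated with a single cyclic group.

The problem has been approached one family at a time; see the survey \cite{LM2}.
In characteristic $2$ there are affirmative answers for groups of Lie rank $1$
\cite{Fi,Sh} and for individual families of small rank,
such as $\operatorname{L}_{3}(2^{m})$ and $\operatorname{Sp}_{4}(2^{m})$ \cite{LM1,LM3}.
Saturation with finitely many groups is studied in \cite{SR}.
In odd characteristic the $2$-subgroups are Chernikov \cite{LL}.
In characteristic $2$ and arbitrary rank we know of no earlier proof
even that the $2$-subgroups are locally finite.
Our result settles the problem in that characteristic.

\begin{MainTheorem}
    Let $G$ be a periodic group that is saturated with finite simple groups of
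    Lie type in characteristic $2$ whose ranks are bounded.
    Then $G$ is locally finite, and it is a simple group of Lie type
    over a locally finite field of characteristic $2$.
\end{MainTheorem}

Here $G$ is \emph{saturated} with a class of groups if every finite subgroup of $G$
is contained in a subgroup of $G$ that belongs to the class.
Twisted groups are allowed, as are $\operatorname{Sp}_{4}(2)'$, $G_{2}(2)'$ and ${}^{2}F_{4}(2)'$.
Different finite subgroups may lie in groups of different types.
We do not treat the cases of Shlepkin's problem that involve groups of odd characteristic.

The proof uses coprime operators, as does that of Flavell \cite{Fl}.
There too, finite subgroups of a possibly infinite group have to be shown to generate
a finite group.
Flavell's method is to take a coprime group of operators $A$,
to work with $AC(A)$-invariant subgroups in place of normal ones,
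to force these into unique maximal subgroups,
and to recognize components of centralizers from their fixed points.
Our operators are elements of Cartan subgroups.
We prove two uniqueness theorems for $2$-subgroups and show that the rank one
components of the centralizers of these operators are determined by a Borel subgroup.
This yields a subgroup $H$ of Lie type.
The decisive step is then to show that a maximal $2$-subgroup of $H$ whose normalizer
escapes from $H$ is $\gen{z}C_{H}(z)$-invariant for a suitable operator $z$.
The Signalizer Functor Theorem itself is not applied,
since our centralizers are not known to be finite.

Several ideas are borrowed.
The construction of $2$-subgroups one central layer at a time is modelled on the
theory of groups with the minimal condition on centralizers \cite{AB,Br,Wa},
although $G$ is not assumed to satisfy that condition.
The treatment of strong embedding goes back to Bender \cite{Ben}
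and the structure equation used in \S\ref{emb} to Suzuki \cite{Su}.

The general results that we need are in \S\ref{prel} and \S\ref{lie}.
The analysis of a counterexample starts in \S\ref{cx}.

\section{Preliminaries}\label{prel}
Throughout, $\Bbbk$ is an algebraic closure of $\mathbb F_{2}$.
Two facts are used without comment:
an extension of a locally finite group by a locally finite group is locally finite,
and two involutions of a periodic group generate a finite group.
So is elementary coprime action.
Thus an automorphism of odd order of a locally finite $2$-group is trivial if it
centralizes the factors of a finite invariant series.
Also, in a locally finite group, the centralizer of a finite subgroup of odd order
covers the corresponding centralizer modulo a normal $2$-subgroup.

For a group $R$ put $\Omega^{0}(R)=1$ and let $\Omega^{k}(R)/\Omega^{k-1}(R)$ consist of the
central elements of order at most $2$ in $R/\Omega^{k-1}(R)$.

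\begin{Theorem}\label{p:1}\mbox{}
    \begin{enumerate}
        \item[(a)] A periodic group that has an involution with finite centralizer is locally finite.
        \item[(b)] A locally finite group whose finite subgroups embed in $\GL_{n}(\Bbbk)$
                   is linear of degree $n$ over a field of characteristic $2$.
        \item[(c)] Let $H$ be a periodic linear group of degree $n$ in characteristic $2$.
                   Every $2$-subgroup $R$ of $H$ satisfies $\Omega^{n}(R)=R$,
                   the maximal $2$-subgroups of $H$ are conjugate,
                   and every subgroup without involutions is abelian-by-finite.
        \item[(d)] An infinite simple periodic linear group is of Lie type over a locally finite field.
        \item[(e)] A periodic group saturated with finite simple groups of Lie type of
                   Lie rank $1$ is locally finite.
    \end{enumerate}
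\end{Theorem}
\begin{proof}
    For (a) see \cite{Shu}, for (b) and (c) see \cite[Chapters 1, 2 and 9]{We},
    for (d) see \cite{Bel,Bor,HS,Th} and for (e) see \cite{Sh}.
\end{proof}

Say that an element $y$ is \emph{$k$-annihilated by} a subgroup $R$ if every sequence of $k$
operations of the form $y\mapsto y^{2}$ or $y\mapsto[y,a]$, with $a\in R$, takes $y$ to $1$.
Then $\Omega^{k}(R)$ is the set of elements of $R$ that are $k$-annihilated by $R$.
The following invariant will serve as a substitute for the order.

\begin{Lemma}\label{p:2}
    Fix $n$. There is a bounded integer valued function $R\mapsto\norm{R}$ on the finite groups
    that embed in $\GL_{n}(\Bbbk)$ with the following property.
    If $R\le R'$ then $\norm{R}\le\norm{R'}$.
    If equality holds and $k\le n$ then $\Omega^{k}(R')$ is the set of elements of $R'$
    that are $k$-annihilated by $R$.
\end{Lemma}
\begin{proof}
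    Each sequence of at most $n$ operations gives a word $w(\mathbf a,y)$.
    A \emph{ladder} for $w$ in $R$ is a sequence $(\mathbf a_{1},y_{1}),\ldots,(\mathbf a_{m},y_{m})$
    with entries in $R$ such that $w(\mathbf a_{i},y_{j})=1$ for $i<j$ and $w(\mathbf a_{j},y_{j})\ne1$.
    Choose a matrix entry $\phi_{j}(y)$ of $w(\mathbf a_{j},y)-1$ with $\phi_{j}(y_{j})\ne0$.
    The $\phi_{j}$ are linearly independent polynomials of bounded degree in the entries
    of $y$ and $y^{-1}$, so $m$ is bounded.
    Let $\norm{R}$ be the sum, over the words $w$, of the greatest length of a ladder.

    Suppose $\norm{R}=\norm{R'}$ and that $y\in R'$ satisfies $w(\mathbf a,y)=1$ for all $\mathbf a$ in $R$.
    If $w(\mathbf b,y)\ne1$ for some $\mathbf b$ in $R'$ then $(\mathbf b,y)$ can be appended
    to a longest ladder in $R$, a contradiction.
\end{proof}

\begin{Lemma}\label{p:3}
    A positive multiple of $2^{f}-1$ is not a sum of fewer than $f$ powers of $2$.
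\end{Lemma}
\begin{proof}
    Repeatedly reduce the exponents modulo $f$ and combine equal terms.
    The result is a nonempty sum of distinct members of $\{1,2,\ldots,2^{f-1}\}$ that is
    divisible by $2^{f}-1$. It therefore has $f$ terms.
\end{proof}

\begin{Definition}\label{p:4}
    Let $z$ be an element of odd order acting on a finite $2$-group $Q$.
    Then $z$ is \emph{$(c,f)$-positive} on $Q$ if there exists $\zeta\in\Bbbk^{\times}$ of order $2^{f}-1$
    such that every eigenvalue of $z$ on a $\gen{z}$-composition factor of $Q$ has the form $\zeta^{m}$,
    where $m$ is a sum of at least one and at most $c$ powers of $2$.
\end{Definition}

The next lemma is our source of $\gen{z}C(z)$-invariant subgroups.

\begin{Lemma}\label{p:5}
    Let $z\in\GL_{e}(\Bbbk)$ have odd order and be $(c,f)$-positive on the finite $2$-subgroup
    $Q\le\GL_{e}(\Bbbk)$, where $ec<f$.
    Then there is a nilpotent algebra $\mathfrak n$ of $e\times e$ matrices such that
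    $Q\subseteq1+\mathfrak n$, the centralizer of $z$ normalizes $\mathfrak n$,
    and $z$ commutes with no nonzero element of $\mathfrak n$.
\end{Lemma}
\begin{proof}
    Let $\Sigma$ be the set of all $\zeta^{m}$ with $m$ as in Definition~\ref{p:4}.
    By Lemma~\ref{p:3}, no product of between $1$ and $e$ members of $\Sigma$ equals $1$.
    Let $\mathfrak n$ be the algebra, without identity, generated by the matrices that are
    eigenvectors for conjugation by $z$ with eigenvalue in $\Sigma$.
    A nonzero product of $e$ such matrices would give $e+1$ distinct eigenvalues of $z$ on $\Bbbk^{e}$.
    Hence $\mathfrak n^{e}=0$, and then $1$ is not an eigenvalue of $z$ on $\mathfrak n$.
    The centralizer of $z$ preserves each eigenspace.

    Let $\mathfrak i$ be the augmentation ideal of $\Bbbk Q$.
    It is nilpotent, so it is generated by a $z$-invariant complement to $\mathfrak i^{2}$.
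    Since $\mathfrak i/\mathfrak i^{2}\cong\Bbbk\otimes Q/\Phi(Q)$,
    the eigenvalues on this complement lie in $\Sigma$.
    Thus $\mathfrak i$ maps into $\mathfrak n$.
\end{proof}

\section{Groups of Lie type}\label{lie}
The following notation is fixed for the rest of the paper.

\begin{Hypothesis}\label{l:0}\mbox{}
    \begin{itemize}
        \item $\fL$ is the class of finite simple groups of Lie type in characteristic $2$
              of rank at most $r$.
        \item $n$ is chosen so that every member of $\fL$ embeds in $\GL_{n}(\Bbbk)$.
    \end{itemize}
\end{Hypothesis}

\begin{Theorem}[{Borel--Tits, see \cite[\S3.1]{GLS}}]\label{l:1}
    Let $F\le M\in\fL$ with $O_{2}(F)\ne1$.
    Then $F$ lies in a parabolic subgroup $P$ of $M$ with $O_{2}(F)\le O_{2}(P)$
    and $C_{M}(O_{2}(P))\le O_{2}(P)$.
\end{Theorem}

Apart from the three derived groups mentioned in \S\ref{intro},
each $M\in\fL$ is $O^{2'}(\bG_{\sigma})$ for an adjoint simple algebraic group $\bG$ over $\Bbbk$
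and a Steinberg endomorphism $\sigma$.
Let $d\le3$ be least such that $\sigma^{d}$ is a standard Frobenius map,
say the one induced by $t\mapsto t^{2^{f}}$, and write $f=f(M)$.
We call $M$ \emph{large} if $f(M)$ exceeds a constant, depending only on $r$,
that is big enough for the lemmas below.
All but finitely many members of $\fL$ are large.
The order of the centre of a Sylow $2$-subgroup tends to infinity with $f(M)$.

Fix a Borel subgroup $UT$ of $M$, where $U$ is a Sylow $2$-subgroup and the Cartan subgroup $T$
is abelian of odd order.
Let $\Delta$ be the set of nodes of the twisted Dynkin diagram.
For $J\subseteq\Delta$ let $P_{J}$ be the corresponding parabolic subgroup and $Q_{J}=O_{2}(P_{J})$.
For $j\in\Delta$ let $X_{\pm j}$ be the root subgroups and put
\[
    L_{j}=\gen{X_{j},X_{-j}},\qquad V_{j}=X_{j}/\Phi(X_{j}).
\]
Thus $P_{j}=Q_{j}L_{j}T$ is a \emph{minimal parabolic subgroup} and $U=Q_{j}\rtimes X_{j}$.
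By a \emph{factor} of $U$ we mean a $T$-composition factor, regarded as an $\mathbb F_{2}T$-module.

\begin{Lemma}\label{l:2}
    Let $M$ be large.
    \begin{enumerate}
        \item[(a)] $U/\Phi(U)=\bigoplus_{j}V_{j}$ and $T$ is faithful on this group.
                   Each $V_{j}$ is irreducible and $C_{T}(V_{j})$ centralizes $L_{j}$.
        \item[(b)] The number of factors of $U$ is bounded in terms of $r$ and each has dimension at most $f$.
                   The eigenvalues of $t\in T$ on them are the Galois conjugates of the
                   values $\gamma(t)$ of the positive roots $\gamma$ of $\bG$.
        \item[(c)] $X_{j}$ is elementary abelian, except for at most one \emph{exceptional} node.
                   At such a node $X_{j}$ is a Sylow $2$-subgroup of $\SU_{3}(q)$ or $\Sz(q)$,
                   and $\Phi(X_{j})=Z(X_{j})$ contains all its involutions.
                   Moreover $\Phi(X_{j})$ is irreducible and not isomorphic to $V_{j}$,
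                   and $C_{T}(\Phi(X_{j}))$ induces a group of order dividing $q+1$ on $V_{j}$.
        \item[(d)] Suppose there is no exceptional node.
                   An element of $\bigoplus V_{j}$ is the image of an element of $U$ of order at most $2$
                   if and only if its support contains no two adjacent nodes.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    For (a), (b) and (c) see \cite[\S\S2.4, 2.6, 3.3]{GLS} and \cite{Ho}.

    (d). Root subgroups at nonadjacent nodes commute, which gives one implication.
    Suppose $u\in U$ has nonzero components $s$ and $t$ at adjacent nodes $a$ and $b$.
    Factor out all positive root subgroups other than those for $a$, $b$ and $a+b$.
    By the commutator formula, the image of $u^{2}$ is $[x_{a}(s),x_{b}(t)]=x_{a+b}(st)\ne1$.
\end{proof}

\begin{Lemma}\label{l:3}
    There is a constant $c$, depending only on $r$, such that for each large $M$ and
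    each $J\subsetneq\Delta$ there exists $z_{J}\in T$ with the following properties.
    \begin{enumerate}
        \item[(a)] $z_{J}$ centralizes $U/Q_{J}$ and is $(c,f)$-positive on $Q_{J}$. Moreover $2c<f$.
        \item[(b)] $C_{Q_{J}}(z_{J})=1$ and $[U,z_{J}]=Q_{J}$.
        \item[(c)] Each factor of $Q_{J}$ has length at most $c$ as a $\gen{z_{J}}$-module.
    \end{enumerate}
    In particular, if $|\Delta|\ge2$ then no factor of $X_{j}$ is isomorphic to a factor of $Q_{j}$.
\end{Lemma}
\begin{proof}
    Choose $\lambda$ in the coroot lattice of $\bG$, depending only on the type and on $J$,
    that is zero on the simple roots lying over $J$ and positive on the other simple roots.
    Let $\zeta$ have order $2^{f}-1$ and put $z_{J}=\prod_{i<d}\sigma^{i}(\lambda(\zeta))\in T$.
    For a positive root $\gamma$ we have $\gamma(z_{J})=\zeta^{m}$ with
    $m=\sum_{i<d}2^{e_{i}}\langle\gamma_{i},\lambda\rangle$.
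    Here the $\gamma_{i}$ are positive roots which belong to the Levi subgroup for $J$
    precisely when $\gamma$ does.
    This gives (a), and (b) follows from Lemma~\ref{p:3}.
    If an eigenvalue $\zeta^{m}$ on $Q_{J}$ has degree $f'$ over $\mathbb F_{2}$ then
    $2^{f}-1$ divides $m(2^{f'}-1)$, which is a sum of at most $cf'$ powers of $2$.
    Hence $f\le cf'$, and (c) follows from Lemma~\ref{l:2}(b).
\end{proof}

\begin{Lemma}\label{l:4}
    Let $M$ be large and $\br P=P_{j}/Q_{j}$.
    Identify $X=X_{j}$, $L_{j}$ and $T$ with their images and put $q=|Z(X)|$, so that $q\ge8$.
    \begin{enumerate}
        \item[(a)] $X$ acts regularly on the other Sylow $2$-subgroups of $\br P$.
        \item[(b)] Let $w$ be an involution that interchanges $X$ and $X_{-j}$.
                   The elements of $T$ inverted by $w$ form a cyclic group $I$ of order $q-1$
                   that is regular on the involutions of $X$.
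                   The involutions that interchange $X$ and $X_{-j}$ are the elements of $wI$.
                   If $X_{w}$ is the Sylow $2$-subgroup containing $w$ then $Z(X)\le\gen{Z(X_{w}),I}$.
        \item[(c)] A cyclic subgroup of odd order that is inverted by an involution
                   has order dividing $q-1$, $q+1$ or $q^{2}+1$.
        \item[(d)] Given an involution $u\in X$, the involution $w$ in (b) can be chosen so that $u^{w}\in w^{X}$.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    The group $L_{j}$ is $\SL_{2}(q)$, $\Sz(q)$ or a central quotient of $\SU_{3}(q)$,
    and it contains all the involutions of $\br P$.
    In the unitary case the centres of two Sylow $2$-subgroups generate $\SL_{2}(q)$.
    So (a), (b) and (c) follow from the subgroup structure of $\SL_{2}(q)$ and $\Sz(q)$;
    see \cite[\S6.5]{GLS} and \cite{Su}.

    (d). Take any $w$ as in (b).
    By (a) and (b), $u^{w}\in(wh)^{X}$ for some $h\in I$.
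    Then $u^{wh^{-1}}\in((wh)^{h^{-1}})^{X}=(wh^{-1})^{X}$.
\end{proof}

\begin{Lemma}\label{l:5}
    Let $H$ be a simple group of Lie type over an infinite locally finite field of characteristic $2$.
    Let $z\in H$ have odd order, possibly $1$, and suppose that $C_{H}(z)$ contains an involution.
    If $A\le C_{H}(z)$ is abelian and has no involutions then $A$ has infinitely many orbits
    on the involutions of $C_{H}(z)$.
\end{Lemma}
\begin{proof}
    $H$ is an ascending union of groups $O^{2'}(\bG_{\sigma})$ inside a fixed $\bG\le\GL_{e}(\Bbbk)$.
    The group $\mathbf C=C_{\bG}(z)^{\circ}$ is reductive, its derived group $\mathbf C'$ contains the
    involutions of $C_{H}(z)$, and $H\cap\mathbf C'$ is Zariski dense in $\mathbf C'$.
    The identity component $\mathbf A$ of the closure of $A$ is a torus in $\mathbf C$.

    Suppose there are only finitely many orbits.
    Then there is an involution $x\in C_{H}(z)$ such that $x^{\mathbf A}$ is dense in the
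    irreducible variety $x^{\mathbf C}$.
    Since $x$ is unipotent, the closure of $x^{\mathbf C}$ contains $1$.
    By the Hilbert--Mumford criterion for tori, some cocharacter of $\mathbf A$ contracts $x$ to $1$.
    The elements of $\GL_{e}(\Bbbk)$ that it contracts to $1$ form a closed unipotent subgroup
    normalized by $\mathbf A$, which therefore contains $x^{\mathbf C}$.
    Then $\mathbf C$ has a nontrivial normal unipotent subgroup, a contradiction.
\end{proof}

\section{The counterexample}\label{cx}
Let $G$ be a periodic group saturated with $\fL$ and let
\[
    \cM=\{\,M\le G\mid M\in\fL\,\}.
\]
If $G$ is finite then $G\in\fL$.
If $G$ is infinite and locally finite then it is simple and linear
and has elementary abelian $2$-subgroups of unbounded order,
so Theorem~\ref{p:1}(d) gives the desired conclusion.
From now on we suppose that $G$ is not locally finite and seek a contradiction.

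Every countable subgroup of $G$ lies in a countable subgroup that is saturated with $\fL$.
So we may assume that $G$ is countable.
By Theorem~\ref{p:1}(e) some member of $\cM$ has Lie rank at least $2$.
Hence $G$ contains a dihedral group of order $8$.
By Theorem~\ref{p:1}(b), every locally finite subgroup of $G$ is linear of degree $n$
in characteristic $2$, so Theorem~\ref{p:1}(c) applies to it.

\section{The First Uniqueness Theorem}\label{fut}
We begin by locating a Sylow $2$-subgroup.

\begin{Theorem}[The First Uniqueness Theorem]\label{f:1}
    There exist a locally finite $2$-subgroup $S\le G$ and a finite subgroup $S_{0}\le S$ such that:
    \begin{enumerate}
        \item[(a)] Every locally finite $2$-subgroup of $G$ that contains $S_{0}$ lies in $S$.
        \item[(b)] $Z(S)$ contains infinitely many involutions.
        \item[(c)] Every member of $\cM$ that contains $S_{0}$ is large and has Lie rank at least $2$.
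    \end{enumerate}
\end{Theorem}

Among the finite $2$-subgroups that contain a dihedral group of order $8$,
choose $S_{0}$ with $\norm{S_{0}}$ maximal.
Let $\cR$ be the set of finite $2$-subgroups containing $S_{0}$ and for $k\le n$ put
\[
    Z_{k}=\bigcup_{R\in\cR}\Omega^{k}(R).
\]
By Lemma~\ref{p:2}, $Z_{k}\cap R=\Omega^{k}(R)$ for all $R\in\cR$.

\begin{Lemma}\label{f:2}
    $Z_{k}$ is a locally finite $2$-group that is normalized by every member of $\cR$.
\end{Lemma}
\begin{proof}
    Assume this for $Z=Z_{k-1}$. For $R\in\cR$ let
    \[
        Y(R)=\{\,y\in N_{G}(Z)\mid y^{2}\in Z \text{ and } [y,R]\subseteq Z\,\}.
    \]
    Clearly $Z_{k}\subseteq Y(S_{0})$.
    If $y\in Y(S_{0})$ then $\gen{S_{0},y}\in\cR$ and $y$ is $k$-annihilated by $S_{0}$.
    Hence $Z_{k}=Y(S_{0})$.

    Let $y,y'\in Z_{k}$.
    They normalize $ZS_{0}$ and their squares lie in it,
    so $F=\gen{S_{0},y,y'}$ is finite and $S_{0}\le O_{2}(F)$.
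    By Theorem~\ref{l:1}, $F$ normalizes some $R\in\cR$ with $C_{F}(R)\le R$.
    For a $2$-element $x\in F$ we have $\Omega^{i}(R)=R\cap\Omega^{i}(R\gen{x})$ for all $i\le n$,
    so $x$ centralizes every $\Omega^{i}(R)/\Omega^{i-1}(R)$.
    As $F$ is generated by $2$-elements, its elements of odd order centralize $R$ and so are trivial.
    Thus $F\in\cR$ and $y,y'\in\Omega^{k}(F)$.
    It follows that $Z_{k}$ is a group and that $Z_{k}/Z$ is elementary abelian.

    Now let $R\in\cR$ and $R_{1}=N_{R}(Z_{k})$, so $S_{0}\le R_{1}$.
    Since $Z_{k}R_{1}$ is a locally finite $2$-group we have $[Z_{k},R_{1}]\le Z$, whence $Z_{k}=Y(R_{1})$.
    Then $N_{R}(R_{1})$ normalizes $Z_{k}$, which forces $R_{1}=R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{f:1}]
    Put $S=Z_{n}$. Then (a) holds.

    Suppose that $S$ is finite.
    Each element of $C_{G}(S)$ lies in a member of $\cM$ that has $S$ as a Sylow $2$-subgroup.
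    Hence $C_{G}(S)\le S$ and $N_{G}(S)$ is finite.
    We show that if $R<R\gen{x}\le S$ with index $2$ and $m=|N_{G}(R\gen{x})|$ is finite,
    then $N=N_{G}(R)$ is finite.
    Theorem~\ref{p:1}(a), applied to $N/R$, shows that $N$ is locally finite.
    So each finite $2$-subgroup of $N$ is conjugate into a finite $2$-subgroup $W\le N$ that contains $x$.
    The centralizer of $x$ in any quotient of $W$ has order at most $|C_{W}(x)|\le m$.
    As $W=\Omega^{n}(W)$ we get $|W|\le m^{n}$.
    If $R\le M\in\cM$ then $N$ contains the centre of a Sylow $2$-subgroup of $M$, so $|M|$ is bounded.
    Thus the finite subgroups of $N$ have bounded order and $N$ is finite.
    Descending to $R=1$ we find that $G$ is finite, a contradiction.

    So $S$ is infinite and contains Sylow $2$-subgroups $U\ge S_{0}$ of arbitrarily big members of $\cM$.
    Since $\Omega^{1}(U)\le Z_{1}\le Z(S)$, (b) holds.
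    Groups of Lie rank $1$ in characteristic $2$ contain no dihedral group of order $8$,
    so (c) holds after enlarging $S_{0}$ inside $S$.
\end{proof}

Put
\[
    B=N_{G}(S).
\]

\begin{Corollary}\label{f:3}\mbox{}
    \begin{enumerate}
        \item[(a)] If $S_{0}\le R\le S$ then $N_{G}(R)\le B$.
        \item[(b)] If $S_{0}\le M\in\cM$ then $S\cap M$ is a Sylow $2$-subgroup and $B\cap M$ is a Borel subgroup of $M$.
        \item[(c)] The finite subgroups of $B/S$ are abelian of odd order, and $B/S$ is faithful on $S/S^{2}$.
    \end{enumerate}
\end{Corollary}
\begin{proof}
    (a) and (b) follow from Theorem~\ref{f:1}(a).
    A finite subgroup of $B/S$ is the image of a finite subgroup that contains $S_{0}$,
    so (b) gives the first part of (c).
    An element of odd order that is trivial on $S/S^{2}$ centralizes $S$, and is therefore trivial by (b).
\end{proof}

\section{The Borel subgroup}\label{bor}
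This section is devoted to:

\begin{Theorem}\label{b:1}
    $B$ is locally finite. Consequently $B/S$ is abelian.
\end{Theorem}

A \emph{tower} is a sequence of subgroups $M_{k}\in\cM$ containing $S_{0}$,
with Borel subgroups $B_{k}=B\cap M_{k}=U_{k}T_{k}$, such that
\[
    U_{k}\le U_{k+1},\qquad T_{k}\le T_{k+1}\qquad\text{and}\qquad\bigcup U_{k}=S.
\]
Towers exist because $S$ is countable and each $SB_{k}$ is locally finite.
The objects of \S\ref{lie} that belong to $M_{k}$ carry a second subscript $k$.

\begin{Lemma}\label{b:2}
    Given a tower, we may pass to a subsequence and identify the node sets of the $M_{k}$
    with a single set $\Delta$ so that the following hold for all $j\in\Delta$ and $k\le l$.
    \begin{enumerate}
        \item[(a)] Adjacency of nodes, and the exceptional node if there is one, do not depend on $k$.
        \item[(b)] The map $U_{k}/\Phi(U_{k})\to U_{l}/\Phi(U_{l})$ embeds $V_{j,k}$ in $V_{j,l}$,
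                   and $C_{T_{k}}(V_{j,k})$ centralizes $L_{j,l}$.
        \item[(c)] $Q_{j,k}\le Q_{j,l}$ and $C_{Q_{j,l}}(z_{j,k})=1$.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    Let $\mathcal T_{k}$ be the set of isomorphism types of factors of $U_{k}$.
    As $T_{l}$ is abelian, a member of $\mathcal T_{l}$ restricts to a multiple of one irreducible $T_{k}$-module.
    Every member of $\mathcal T_{k}$ arises in this way.
    So $|\mathcal T_{k}|$ is nondecreasing and bounded, and we may assume it is constant.
    Then restriction is a bijection $\mathcal T_{l}\to\mathcal T_{k}$.

    Let $j$ be a node of $M_{l}$.
    By Lemmas~\ref{l:2}(c) and \ref{l:3}, $V_{j,l}$ occurs just once as a factor of $U_{l}$.
    The corresponding type occurs in $U_{k}$, so $U_{k}$ has nonzero image in $V_{j,l}$.
    The modules $V_{i,k}$ are pairwise nonisomorphic, so exactly one of them maps nontrivially to $V_{j,l}$.
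    The resulting map $j\mapsto i$ is injective.
    If it missed a node $i$ then the element $z_{J,k}$, with $J$ the complement of $i$,
    would centralize every $V_{j,l}$, contrary to Lemma~\ref{l:2}(a).
    These bijections are compatible with composition and we use them to identify the node sets.
    Then (b) holds, and (a) holds on a subsequence.

    By (b), $z=z_{j,k}$ centralizes $X_{j,l}$, so $Q_{j,k}=[U_{k},z]\le Q_{j,l}$.
    The members of $\mathcal T_{k}$ centralized by $z$ are the one or two factors of $X_{j,k}$.
    So $z$ centralizes equally many members of $\mathcal T_{l}$, and by (a) these are the factors of $X_{j,l}$.
    None of them occurs in $Q_{j,l}$, which proves (c).
\end{proof}

Fix a tower as in Lemma~\ref{b:2} and write $\br B=B/S$.
Then $V=S/S^{2}$ is the direct sum of the groups $V_{j}=\bigcup_{k}V_{j,k}$.
For $J\subseteq\Delta$ put $V_{J}=\bigoplus_{j\in J}V_{j}$ and let $\Lambda_{J}$ be the image in $\br B$
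of the abelian group $\bigcup_{k}C_{T_{k}}(V_{J})$.

\begin{Lemma}\label{b:3}
    If $J\ne\Delta$ then $C_{\br B}(\Lambda_{J})$ is locally finite.
\end{Lemma}
\begin{proof}
    Write $\Lambda=\Lambda_{J}$ and $\Lambda_{k}=C_{T_{k}}(V_{J})$.
    Then $z_{J,k}\in\Lambda_{k}$ and $\Lambda_{k}$ centralizes $U_{k}/Q_{J,k}$.
    Let $W$ be one of the $\br B$-modules $\Omega^{i}(S)/\Omega^{i-1}(S)$ and let $W_{k}$ be the image
    of $U_{k}\cap\Omega^{i}(S)$.
    By Lemmas~\ref{l:2}(b) and \ref{l:3}(c), the length of $[W_{k},\Lambda_{k}]$ as a $\Lambda_{k}$-module
    is bounded independently of $k$.
    Hence their union $[W,\Lambda]$ has finite length as a $\Lambda$-module,
    and so has a finite generating set $\mathcal W$.

    Let $\Gamma$ be a finitely generated subgroup of $C_{\br B}(\Lambda)$.
    For big $k$, the generators of $\Gamma$ map $\mathcal W$ into the finite $\Lambda_{k}$-module
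    generated by $\mathcal W$, so they leave this module invariant.
    Thus $\Gamma$ induces a finite group on $[W,\Lambda]$.

    It remains to show that $b\in\Gamma$ is trivial if it centralizes $[W,\Lambda]$ for every $W$.
    Let $z\ne1$ be an element of $\Lambda$.
    Since $\gen{b,z}$ is finite, there exists $M\in\cM$ with $S_{0}\le M$ such that $b$ and $z$ are
    represented in a Cartan subgroup of $B\cap M$.
    Every factor of $S\cap M$ that is not centralized by $z$ is centralized by $b$.
    So, in the algebraic group underlying $M$, $b$ centralizes all root subgroups that $z$ does not centralize.
    These generate a nontrivial normal subgroup, hence the whole group. Thus $b=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{b:1}]
    Let $\mathcal I$ be the image in $V$ of $\{\,s\in S\mid s^{2}=1\,\}$. This set is $B$-invariant.
    We claim that there is a nonempty $J\subsetneq\Delta$ such that $V_{J}$ has finitely many $B$-conjugates.
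    If there is an exceptional node $j$ then $\gen{\mathcal I}=V_{\Delta\setminus\{j\}}$ by Lemma~\ref{l:2}(c).
    Otherwise Lemma~\ref{l:2}(d) describes $\mathcal I$.
    No group is the union of two proper subgroups,
    so a subgroup contained in $\mathcal I$ cannot project nontrivially to two adjacent nodes.
    Hence the maximal subgroups contained in $\mathcal I$ are the $V_{J}$
    with $J$ a maximal set of pairwise nonadjacent nodes.
    These are permuted by $B$ and the claim follows.

    Let $K$ be the stabilizer of $V_{J}$ in $\br B$ and put $K_{1}=C_{K}(V_{J})$ and $K_{2}=C_{K}(V/V_{J})$.
    These are normal in $K$, and $K_{1}\cap K_{2}=1$ by Corollary~\ref{f:3}(c).
    So $K_{2}$ centralizes $\Lambda_{J}\le K_{1}$ and is locally finite by Lemma~\ref{b:3}.
    For $b\in K$ the group $K_{2}\gen{b}$ is then locally finite, hence abelian.
    Thus $K$ centralizes $\Lambda_{\Delta\setminus J}\le K_{2}$.
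    By Lemma~\ref{b:3} again, $K$ is locally finite. It has finite index in $\br B$.
\end{proof}

\section{The Second Uniqueness Theorem}\label{sut}
The results of this section will be applied twice, so we work under the following assumption.

\begin{Hypothesis}\label{s:0}
    $H$ is a locally finite subgroup with $B\le H\le G$.
\end{Hypothesis}

A $2$-subgroup $R\le H$ is \emph{exposed} if $N_{G}(R)\not\le H$.
Let $\cE$ be the set of finite subgroups of exposed subgroups.
An element that normalizes $R$ normalizes arbitrarily big finite subgroups of $R$.
Hence each member of $\cE$ lies in a finite exposed subgroup.
By Sylow's Theorem, every finite $2$-subgroup of $H$ lies in a finite $2$-subgroup that
contains an $H$-conjugate of $S_{0}$.
By Corollary~\ref{f:3}(a) the latter subgroup is not in $\cE$.

\begin{Theorem}[The Second Uniqueness Theorem]\label{s:1}
    Let $1\ne Q\in\cE$.
    There exist an infinite exposed subgroup $D$ and a finite subgroup $D_{0}$ with $Q\le D_{0}\le D$
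    such that every exposed subgroup $R\ge D_{0}$ satisfies
    \[
        R\le D\qquad\text{and}\qquad N_{G}(R)\le N_{G}(D).
    \]
\end{Theorem}
\begin{proof}
    Give the linear group $H$ its Zariski topology.
    Write $\cE(R)$ for the set of members of $\cE$ that contain $R$.
    We construct members $Q=R_{0}\le R_{1}\le\cdots\le R_{n}$ of $\cE$ and closed $2$-subgroups
    $1=Y_{0}\le Y_{1}\le\cdots\le Y_{n}$ of $H$ such that, for all $R\in\cE(R_{k})$:
    \begin{enumerate}
        \item[(i)] $N_{G}(R)$ normalizes $Y_{0},\ldots,Y_{k}$.
        \item[(ii)] $Y_{k}R$ centralizes $Y_{i}/Y_{i-1}$ for $1\le i\le k$, and $\Omega^{k}(R)\le Y_{k}$.
    \end{enumerate}
    Suppose that this has been done up to $k-1$ and put $Z=Y_{k-1}$.
    For $R\in\cE(R_{k-1})$ let
    \[
        Y(R)=\{\,y\in G\mid y^{2}\in Z,\ [y,R]\subseteq Z,\ [y,Y_{i}]\subseteq Y_{i-1}\text{ for }1\le i<k\,\}.
    \]
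    This set contains $Z$ and $\Omega^{k}(R)$.
    It is invariant under every element that normalizes $ZR$ and $Y_{0},\ldots,Y_{k-1}$,
    in particular under $N_{G}(R)$ and under its own elements.
    Choose $R_{k}\in\cE(R_{k-1})$ such that the closed set $Y(R_{k})\cap H$ is minimal. Then
    \begin{equation}\tag{$1$}
        Y(R)\cap H=Y(R_{k})\cap H\qquad\text{for all }R\in\cE(R_{k}).
    \end{equation}
    Enlarging $R_{k}$ inside a finite $2$-subgroup of $H$ that is not in $\cE$,
    we may suppose that there exists $x\in N_{H}(R_{k})$ with $x^{2}\in R_{k}$ and $R_{k}\gen{x}\notin\cE$.
    If $W$ is a finite $2$-subgroup of $G$ that contains $R_{k}\gen{x}$ then $W\cap H$ is not exposed,
    so it is its own normalizer in $W$. Thus
    \begin{equation}\tag{$2$}
        \text{every finite $2$-subgroup of $G$ that contains $R_{k}\gen{x}$ lies in $H$.}
    \end{equation}
    Put $Y=Y(R_{k})$.

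    \setcounter{Claim}{0}
    \begin{Claim}
        $Y\subseteq H$.
    \end{Claim}
    Suppose $y\in Y\setminus H$.
    Both $x$ and $y$ normalize $ZR_{k}$ and their squares lie in it.
    So $F=\gen{R_{k},x,y}$ is finite and $R_{k}\le O_{2}(F)$.
    Note that $F$ normalizes $Y$ and $Y_{0},\ldots,Y_{k-1}$.
    By $(2)$, $H$ contains a Sylow $2$-subgroup of $F$ and hence an $F$-conjugate $y'$ of $y$.
    By Theorem~\ref{l:1}, $F$ normalizes a finite $2$-subgroup $R\ge R_{k}$ with $C_{F}(R)\le R$.
    Applying $(2)$ to $R\gen{x}$ gives $R\le H$, and $R$ is exposed because $y\notin H$.
    By $(1)$, $y'\in Y(R)$.
    Thus $y'$ centralizes the factors of the $F$-invariant series $ZR\ge Y_{k-1}\ge\cdots\ge Y_{0}$,
    and therefore so does $\gen{y^{F}}$.
    The elements of odd order in $\gen{y^{F}}$ centralize $R$, so they are trivial.
    Hence $y\in O_{2}(F)\le H$. This contradiction proves the claim.

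    \medskip
    It follows that $Y$ is closed in $H$ and that $Y=Y(R)$ for all $R\in\cE(R_{k})$.

    \begin{Claim}
        $[Y,Y]\subseteq Z$.
    \end{Claim}
    Choose an exposed $R\in\cE(R_{k})$ and $g\in N_{G}(R)\setminus H$.
    Let $y\in Y$.
    The locally finite group $\gen{Y}R\le H$ is normalized by $g$,
    so it has a finite $g$-invariant subgroup $F$ that contains $R$ and $y$.
    Let $W\ge R$ be a Sylow $2$-subgroup of $F$.
    By the Frattini argument, an element of $Fg$ normalizes $W$.
    Then $W\in\cE(R_{k})$, so $[Y,W]\subseteq Z$.
    As $y$ is $F$-conjugate into $W$ and $F$ normalizes $Y$ and $Z$, we obtain $[Y,y]\subseteq Z$, as claimed.

    \medskip
    Thus $Y$ is a $2$-group, and $Y_{k}=Y$ satisfies (i) and (ii).

    Put $D=Y_{n}$ and $D_{0}=R_{n}$.
    If $R\in\cE(D_{0})$ then $R=\Omega^{n}(R)\le D$ and $N_{G}(R)\le N_{G}(D)$.
    In particular $D$ is exposed.
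    The same inclusions follow for infinite exposed $R\ge D_{0}$ by considering, for each $g\in N_{G}(R)$,
    the finite $g$-invariant subgroups of $R$.
    Finally, $R_{1}$ lies in an $H$-conjugate of $S$ and $Y_{1}$ contains the central involutions of that conjugate.
    So $D$ is infinite.
\end{proof}

In the next two lemmas $D$ is given by Theorem~\ref{s:1},
except that we take $D=1$ if $\cE=\{1\}$. Put
\[
    N=N_{G}(D),\qquad\br N=N/D\qquad\text{and}\qquad\br H=(N\cap H)/D.
\]
Then $\br H\ne\br N$. The conjugates of $\br H$ in $\br N$ are called \emph{points}.

\begin{Lemma}\label{s:2}\mbox{}
    \begin{enumerate}
        \item[(a)] $\br H$ contains involutions, and $\br H\cap\br H^{g}$ contains none if $g\in\br N\setminus\br H$.
        \item[(b)] Every involution of $\br N$ lies in exactly one point.
        \item[(c)] If $y\in\br N\setminus\br H$ is an involution then $\br H\cap\br H^{y}$
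                   is transitive on the involutions of $\br H$.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    (a). The maximal $2$-subgroups of $H$ are nilpotent and conjugate to $S$, so they are not exposed.
    Hence $\br H$ contains an involution.
    No $2$-subgroup of $H$ that properly contains $D$ is exposed,
    so $\br H$ contains the normalizer of each of its nontrivial $2$-subgroups.
    Suppose that a maximal $2$-subgroup $W$ of $\br H\cap\br H^{g}$ is nontrivial.
    Its normalizer lies in both groups, so by nilpotence $W$ is a maximal $2$-subgroup of both.
    By Theorem~\ref{p:1}(c), $W^{hg}=W$ for some $h\in\br H$. Then $g\in\br H$.

    (b). Let $x\in\br H$ and $y\notin\br H$ be involutions.
    If $xy$ had even order then the involution in $\gen{xy}$ would lie in $\br H$, and so would $y$.
    Hence $x$ and $y$ are conjugate by an involution of $\gen{x,y}$. Now apply (a).

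    (c). Let $x,x'\in\br H$ be involutions.
    Both are conjugate to $y$, so $x'=x^{g}$ for some $g$, and $g\in\br H$ by (a).
    Since $x^{gy}\notin\br H$ there is an involution $v$ with $x^{v}=x^{gy}$.
    Then $x^{vy}=x'$, so $vy\in\br H$. As $y$ inverts $vy$, we also have $vy\in\br H^{y}$.
\end{proof}

\begin{Lemma}\label{s:3}
    Suppose $D\ne1$.
    Let $F\le N$ be finite with $F\not\le H$ and $|\br F\cap\br H|$ even, and let $Q\le D$ be finite.
    Then $\gen{F,Q}$ lies in a minimal parabolic subgroup $P$ of a large $M\in\cM$
    of Lie rank at least $2$ such that
    \begin{equation}\tag{$*$}
        P\le N,\qquad P\cap D=O_{2}(P)\qquad\text{and}\qquad P\cap H\text{ is a Borel subgroup of }M.
    \end{equation}
\end{Lemma}
\begin{proof}
    As $DF$ is locally finite and $D$ is infinite, we may enlarge $F$ so that it contains $Q$ and $D_{0}$
    and so that any $M\in\cM$ containing it is large.
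    Choose such an $M$ and let $P$ be given by Theorem~\ref{l:1}. Then $D_{0}\le O_{2}(P)$.
    Choose a Sylow $2$-subgroup $U$ of $P$ with $U\cap H\not\le D$.
    By Theorem~\ref{s:1}, $U\cap H$ is not exposed. Hence $U\le H$ and $N_{M}(U)\le H$.
    Since $F\not\le H$, the group $O_{2}(P)$ is exposed.
    Theorem~\ref{s:1} gives $O_{2}(P)\le D$ and $P\le N$, whence $P\cap D=O_{2}(P)$.

    If $N_{M}(U)\le P_{1}<P$ then $O_{2}(P_{1})$ contains $D_{0}$ but does not lie in $D$, so $P_{1}\le H$.
    Thus $P$ is not generated by such subgroups $P_{1}$, and so it is a minimal parabolic subgroup.
    Then $P\cap H=N_{M}(U)$. As $P\ne M$, the Lie rank of $M$ is at least $2$.
\end{proof}

\section{The Embedding Theorem}\label{emb}
By Theorem~\ref{b:1} there is a tower with $\bigcup B_{k}=B$.
Fix one that satisfies Lemma~\ref{b:2}.
So far only the Borel subgroups of the $M_{k}$ are known to be nested.

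\begin{Theorem}[The Embedding Theorem]\label{e:1}
    $M_{k}\le M_{k+1}$ for all sufficiently big $k$.
\end{Theorem}

Fix $j\in\Delta$. We apply \S\ref{sut} with $H=B$.
All the subgroups $Q_{i,k}$ are exposed.
Let $D$ and $D_{0}$ be obtained from Theorem~\ref{s:1} with $Q=Q_{j,1}$.

\begin{Lemma}\label{e:2}
    $D=\bigcup_{k}Q_{j,k}$, and $P_{j,k}$ satisfies $(*)$ for all sufficiently big $k$.
\end{Lemma}
\begin{proof}
    Let $Q$ be finite with $D_{0}\le Q\le D$.
    Apply Lemma~\ref{s:3}, with $\br F$ generated by an involution inside $\br H$ and one outside.
    We obtain $M$ with Borel subgroup $UT\le B$ and a node $a$ of $M$ with $Q\le Q_{a}=U\cap D$.
    In this proof, symbols with no tower subscript refer to $M$.
    Choose $l$ with $UT\le B_{l}$.

    Let $i\in\Delta$.
    As $D_{0}\le U\not\le D$, the group $U$ is not contained in the exposed subgroup $Q_{i,l}$.
    So its image in $U_{l}/Q_{i,l}\cong X_{i,l}$ is nontrivial.
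    Let $W_{i}=V_{i,l}$ if $U$ has nonzero image in $V_{i,l}$, and let $W_{i}=\Phi(X_{i,l})$ otherwise.
    Then $V_{a(i)}$ embeds in $W_{i}$ as a $T$-module for some node $a(i)$ of $M$.
    Since $B_{l}$ induces an irreducible abelian group on $W_{i}$, the group $C_{T}(V_{a(i)})$ centralizes $W_{i}$.
    It therefore centralizes the image of $U$ in $U_{l}/Q_{i,l}$, and so
    \[
        Q_{a(i)}=[U,z_{a(i)}]\le Q_{i,l}.
    \]

    Suppose that $a(i)\ne a$ for all $i$.
    Let $z=z_{J}$, where $J$ consists of the nodes of $M$ other than $a$.
    Then $z$ centralizes every $W_{i}$.
    By Lemma~\ref{l:2}(a),(c), applied to $M_{l}$, we have $z^{2^{e}+1}=1$ for some $e$.
    But $z$ is $(c,f)$-positive on $Q_{J}\ne1$ and $2c<f$, contrary to Lemma~\ref{p:3}.

    Hence $Q\le Q_{a}\le Q_{i,l}$ for some $i$.
    Since $Q_{j,1}\le Q$, Lemma~\ref{b:2}(b) forces $i=j$.
    Thus $D\le\bigcup_{k}Q_{j,k}$.
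    For big $k$ we now have $D_{0}\le Q_{j,k}$, so Theorem~\ref{s:1} gives $Q_{j,k}\le D$ and $P_{j,k}\le N$.
    The lemma follows.
\end{proof}

In particular $D\unlhd B$. Bars now denote images modulo $D$, so $\br H=\br B$.
By a \emph{rank one subgroup} we mean an $\br N$-conjugate of $\br P$,
where $P$ is a minimal parabolic subgroup of a large member of $\cM$ that satisfies $(*)$.
Its Sylow $2$-subgroups correspond bijectively to the points that contain one of its involutions.
We call these \emph{its points}.
Its \emph{parameter} is the number $q$ of Lemma~\ref{l:4}.

\begin{Lemma}\label{e:3}
    Let $K$ and $K'$ be rank one subgroups with parameters $q$ and $q'$, where $q-1$ divides $q'-1$.
    Suppose $K\cap K'$ contains an involution $w$ and let $X_{w}$ be the Sylow $2$-subgroup of $K$ containing $w$.
    Then $Z(X_{w})\le K'$.
\end{Lemma}
\begin{proof}
    We may assume that $w\in\br B$.
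    The involutions of $\br S=\bigcup\br{X_{j,k}}$ are central,
    so together with $1$ they form an elementary abelian group $\Omega$.
    By Theorem~\ref{b:1} and Lemma~\ref{s:2}(c), $\br B$ induces on $\Omega$ an abelian group that
    is transitive on $\Omega\setminus\{1\}$.
    This is the multiplicative group of a field, so it has at most one subgroup of each finite order.
    The involutions of $K\cap\Omega$ and of $K'\cap\Omega$ are the orbits of $w$ under its subgroups
    of orders $q-1$ and $q'-1$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{e:1}]
    Let $k$ be so big that $K=\br{P_{j,k}}$ and $K'=\br{P_{j,k+1}}$ are rank one subgroups.
    Fix an involution $u\in\br{X_{j,k}}$.
    By Lemma~\ref{l:4}(d) there are involutions $w\in L_{j,k}$ and $w'\in L_{j,k+1}$,
    normalizing $T_{k}$ and $T_{k+1}$ and lying outside $B$, whose images satisfy
    \begin{equation}\tag{$1$}
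        u^{w}\in w^{\br S}\qquad\text{and}\qquad u^{w'}\in(w')^{\br S}.
    \end{equation}
    We keep the names $w$ and $w'$ for the images.
    Let $I\le\br{T_{k}}$ and $I'\le\br{T_{k+1}}$ be the corresponding groups from Lemma~\ref{l:4}(b).
    Write $\infty$ for the point $\br B$ and put $0=\infty^{w}$.
    The group $I$ fixes no involution of $\br S$, so $C_{\br S}(I)=1$.
    Consequently $Y=C_{\br B}(I)$ is an abelian complement to $\br S$ in $\br B$.
    It contains $\br{T_{k+1}}$, so also $Y=C_{\br B}(I')$.

    \setcounter{Claim}{0}
    \begin{Claim}\label{e:c1}
        Let $F$ be a finite subgroup of $\br N$ that contains $\gen{I,w}$.
        Then $F$ lies in a rank one subgroup whose points fixed by $I$ are exactly $\infty$ and $0$.
    \end{Claim}
    Since $C_{\br S}(I)=1$, Lemma~\ref{l:4}(a) shows that $I$ fixes at most two points of any
    rank one subgroup that contains $I$ and has $\infty$ as a point.
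    In particular, $I$ does not fix the point containing $w$.
    Applying Lemma~\ref{s:3} to a conjugate of $F$, we find a rank one subgroup $K''\ge F$.
    Let $q$ and $q''$ be the parameters of $K$ and $K''$.
    Now $I$ is cyclic of order $q-1$ and is inverted by $w$,
    so Lemmas~\ref{l:4}(c) and \ref{p:3} imply that $q-1$ divides $q''-1$.
    By Lemma~\ref{e:3}, $Z(X_{w})\le K''$, and then $u\in K''$ by Lemma~\ref{l:4}(b).
    So $\infty$ and $0$ are points of $K''$. The claim follows.

    \begin{Claim}\label{e:c2}
        $Y=\br B\cap\br B^{w}=\br B\cap\br B^{w'}$.
    \end{Claim}
    Let $t\in Y$. Both $w$ and $w^{t}$ invert $I$, so $\gen{I,w,w^{t}}$ is finite.
    By Claim~\ref{e:c1}, $w^{t}$ leaves $\{\infty,0\}$ invariant.
    It maps $\infty$ to $0^{t}\ne\infty$, so $0^{t}=0$. Hence $Y\le\br B\cap\br B^{w}$.
    Equality holds since $\br S\cap\br B^{w}=1$ by Lemma~\ref{s:2}(a).
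    The same argument applies to $K'$ and $w'$, which proves the claim.

    \medskip
    Thus $w$ and $w'$ both normalize $Y$, so $\gen{I,w,w'}$ is finite.
    In the rank one subgroup supplied by Claim~\ref{e:c1}, the group $I^{w'}$ fixes exactly the points
    $\infty^{w'}$ and $0^{w'}$.
    But $I^{w'}\le Y$ fixes $\infty$ and $0$.
    Hence $w'$ interchanges $\infty$ and $0$, and $w'=wh$ with $h\in Y$ inverted by $w$.
    By $(1)$,
    \[
        u^{w'}=(u^{w})^{h}\in(w^{h})^{\br S}=(wh^{2})^{\br S},
    \]
    so some element of $\br S$ conjugates $wh$ to $wh^{2}$.
    Both of these involutions map $\infty$ to $0$, so this element fixes $0$ and is therefore trivial.
    Hence $h=1$.

    Returning to $G$, we have shown that $ww'\in D$.
    By Lemma~\ref{b:2}(b),(c), the element $z_{j,k}$ centralizes both $w$ and $w'$, and $C_{D}(z_{j,k})=1$.
    So $w=w'$ and $P_{j,k}=\gen{B_{k},w}\le M_{k+1}$.
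    This holds for every $j\in\Delta$ once $k$ is big enough, and the $P_{j,k}$ generate $M_{k}$.
\end{proof}

\section{The Structure Theorem}\label{str}
Discard finitely many terms of the tower and put
\[
    H=\bigcup_{k}M_{k}.
\]
By the Embedding Theorem, $H$ is an infinite simple locally finite group that contains $B$.
By Theorem~\ref{p:1}(d) it is of Lie type over a locally finite field, necessarily of characteristic $2$.
Fix an embedding $H\le\GL_{e}(\Bbbk)$.
The Saturation Theorem is a consequence of:

\begin{Theorem}[The Structure Theorem]\label{t:1}
    $G=H$.
\end{Theorem}

Assume that $G\ne H$, and define $D$, $N$, $\br N$ and $\br H$ as in \S\ref{sut}.
Fix an involution $\br y\in\br N\setminus\br H$ and put $Y=\br H\cap\br H^{\br y}$.
By Lemma~\ref{s:2}, $Y$ has no involutions and is transitive on the involutions of $\br H$.
As $Y$ is countable and locally finite, the Schur--Zassenhaus Theorem shows that it is
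isomorphic to a subgroup of $H$.
By Theorem~\ref{p:1}(c), $Y$ has an abelian normal subgroup $A$ of finite index $m$. Then
\begin{equation}\tag{$1$}
    \text{$A$ has finitely many orbits on the involutions of $\br H$.}
\end{equation}
Lemma~\ref{l:5}, with $z=1$, shows that $D\ne1$.

\begin{Lemma}\label{t:2}
    There exist an element $z\in N\cap H$ of odd order, an involution $x\in(N\cap H)\setminus D$
    and a $2$-subgroup $E\le H$ such that:
    \begin{enumerate}
        \item[(a)] $\br z\in A$ and $[x,z]=1$.
        \item[(b)] $E$ is $C_{H}(z)$-invariant, $D\le E$ and $C_{E}(z)=1$.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    Choose a finite subgroup $Q\le D$ such that the matrices $u-1$ with $u\in Q$ span the same
    $\Bbbk$-space as those with $u\in D$.
    As $D$ is infinite, we may take $Q$ so big that $f(M)>ecm$ whenever $Q\le M\in\cM$.
    Apply Lemma~\ref{s:3}, with $\br F$ generated by $\br y$ and an involution of $\br H$.
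    We obtain $M$ and a minimal parabolic subgroup $P=P_{a}$ satisfying $(*)$,
    with $Q\le Q_{a}$ and $\br y\in\br P$.
    The Borel subgroup $P\cap H$ and its conjugate under a preimage of $\br y$ in $P$
    share a Cartan subgroup $T$. Then $\br T\le Y$.

    Put $z=z_{a}^{m}\in T$ and let $x$ be an involution in $X_{a}$. Then (a) holds.
    By Lemma~\ref{l:3}, $z$ is $(cm,f(M))$-positive on $Q_{a}$.
    Let $\mathfrak n$ be given by Lemma~\ref{p:5} and put $E=H\cap(1+\mathfrak n)$.
    Then $Q\le E$, so $D\le E$ by the choice of $Q$. The rest of (b) follows from Lemma~\ref{p:5}.
\end{proof}

\begin{Lemma}\label{t:3}
    $D=E$. In particular, $D$ is $C_{H}(z)$-invariant.
\end{Lemma}
\begin{proof}
    Assume that $D<E$. Since $E$ is nilpotent, $\br E=N_{E}(D)/D$ is nontrivial.
    It is normalized by $\br x$ and $\br z$, and $C_{\br E}(\br z)=1$.
    Let $V=\br E\cap\Omega^{1}(\br E\gen{\br x})$.
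    This is a nontrivial $\br z$-invariant elementary abelian group that commutes with $\br x$.
    Choose $1\ne v\in V$. Then $v\ne\br x$, so $\br xv$ is an involution.

    Let $t\in C_{A}(\br xv)$.
    As $t$ commutes with $\br z$, it centralizes the product of the elements $(\br xv)^{g}$, $g\in\gen{\br z}$.
    This product is $\br x$, because $\br z$ has odd order and $C_{V}(\br z)=1$.
    Hence $C_{A}(\br xv)\le C_{A}(\br x)$.
    These two groups are conjugate by an element of $Y$, which has finite order, so they are equal.
    But $\br z\in C_{A}(\br x)$, so $\br z$ centralizes $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Structure Theorem]
    By Lemmas~\ref{t:2} and \ref{t:3}, $C_{H}(z)\le N$ and $C_{D}(z)=1$.
    So $C_{H}(z)$ maps isomorphically onto $C_{\br H}(\br z)$.
    The latter group contains $A$ and the involution $\br x$.
    Now $(1)$ contradicts Lemma~\ref{l:5}.
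    Hence $G=H$.
\end{proof}

Thus $G$ is locally finite, contrary to the assumption made in \S\ref{cx},
and the Saturation Theorem is proved.

\end{document}
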